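\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\frg{\mathfrak{g}}
\newcommand\sL{\mathfrak{sl}}
\newcommand\Mb{\overline{\operatorname{M}}}
\newcommand\VV{\mathbb{V}}
\newcommand\DD{\mathbb{D}}
\newcommand\rk{\operatorname{rk}}
\newcommand\lgen{\ell_{\operatorname{gen}}}
\newcommand\vl{\vec{\lambda}}
\newcommand\mc{\mathcal{C}}
\newcommand\mf{\mathcal{F}}
\newcommand\mn{\mathcal{N}}
\newcommand\ee{\mathbf{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Nonvanishing in all types]{Nonvanishing of conformal blocks divisors on $\Mb_{0,n}$ in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
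We give necessary and sufficient conditions for a conformal blocks divisor on $\Mb_{0,n}$ to be nonzero, for an arbitrary simple Lie algebra. Outside a bounded neighborhood of the walls of the alcove, the divisor is nonzero exactly when the rank of the bundle is positive and smaller than the dimension of the classical coinvariants. For arbitrary weights, nonvanishing is decided by the ranks of finitely many auxiliary bundles and, up to a uniform scaling, by finitely many linear inequalities. At the theta level we determine the class of the divisor.
\end{abstract}
\maketitle

\section{Introduction}

Let $\frg$ be a simple Lie algebra, and let $\vl=(\lambda_1,\dots,\lambda_n)$ be dominant integral weights at level $\ell$. The bundle of conformal blocks $\VV_{\frg,\vl,\ell}$ on $\Mb_{0,n}$ \cite{TUY} is a quotient of the constant bundle whose fiber is the space of coinvariants $A_{\frg,\vl}=(\otimes_iV_{\lambda_i})_\frg$. Its first Chern class $\DD_{\frg,\vl,\ell}$ is therefore base point free, and is zero precisely when this quotient is constant \cite{Fakh}. In particular, the divisor can be nonzero only if
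\begin{equation}\label{naive}
0<\rk\VV_{\frg,\vl,\ell}<\dim A_{\frg,\vl}.
\end{equation}
Examples going back to Fakhruddin show that \eqref{naive} does not suffice. Belkale, Gibney and Mukhopadhyay posed the following problem, which is raised again in \cite{BF}.

\begin{question}[{\cite[Question 1.1]{BGM}}]\label{Q}
For which triples $(\frg,\vl,\ell)$ is $\DD_{\frg,\vl,\ell}\ne0$?
\end{question}

They settled the case of $\sL_2$. For $\sL_{r+1}$ their main theorem \cite[Theorem 1.6]{BGM} gives an answer, in terms of the ranks of two auxiliary bundles, when $\ell$ equals both the critical level and the theta level. They also gave sufficient conditions in type A, and proved vanishing above these two levels \cite{BGMA,BGM}. Schuster \cite{Sch} later related the divisors on degree zero facets of the multiplicative polytope to divisors for groups of smaller rank. Here we treat Question \ref{Q} for every $\frg$, with no relation imposed between $\ell$ and the critical or theta level.

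\medskip
{\em Overview:}
\begin{enumerate}
\item Condition \eqref{naive} is necessary and sufficient for weights which are sufficiently regular. Up to scaling, it is so for all regular weights (Theorem \ref{regular}).
\item For arbitrary weights, there is a criterion by ranks of auxiliary bundles, and a criterion up to scaling by linear inequalities (Theorem \ref{general}).
\item At the theta level, every divisor is an explicit multiple of an $\sL_2$ divisor. Below an explicit level, every nonzero bundle has a nonzero divisor (Theorem \ref{explicit}).
\end{enumerate}

\subsubsection{Notation}
Let $G$ be the simply connected group of $\frg$, with Borel subgroup $B$ and maximal compact subgroup $K$. Let $e,H,f$ be an $\sL_2$-triple for the highest root $\theta$. We identify $\frg$ with $\frg^*$ by the invariant form with $(\theta,\theta)=2$, and write $\mu^*$ for the highest weight of $V_\mu^*$.

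We regard $v=(\vl,\ell)$ as a point of a lattice, put $\tau=(\vec0,1)$, and abbreviate to $\VV_v$, $\DD_v$ and $A_{\vl}$. By convention $\VV_v=0$ unless all $\lambda_j$ are dominant with $\lambda_j(H)\le\ell$, and $\VV_{(\vec0,0)}$ is trivial of rank one.

\begin{definition}
If $A_{N\vl}\ne0$ for some $N>0$, the lower and upper levels of $\vl$ are
\begin{align*}
\ell^-(\vl)&=\min\{m/N:\ \rk\VV_{(N\vl,m)}>0\},\\
\ell^+(\vl)&=\max\{m/N:\ \rk\VV_{(N\vl,m-1)}<\dim A_{N\vl}\}.
\end{align*}
For other $\vl$, any condition involving $\ell^\pm(\vl)$ is taken to be false.
\end{definition}

Both extrema are attained, and they are piecewise linear in $\vl$ (Section \ref{cone}). For weights at level $\ell$, the condition $\ell\ge\ell^-(\vl)$ is the system of quantum Horn inequalities of Teleman and Woodward \cite{TW}.

\subsection{Necessary and sufficient conditions for regular weights}

\begin{definition}
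We call $(\vl,\ell)$ $c$-regular if $\ell-\lambda_j(H)\ge c$ for all $j$, and at least four of the $\lambda_j$ take values $\ge c$ on all simple coroots. Regular means $1$-regular.
\end{definition}

\begin{theorem}\label{regular}
Let $\frg$ be any simple Lie algebra and $n\ge4$.
\begin{enumerate}
\item There is a constant $c=c(\frg,n)$ such that for every $c$-regular $(\vl,\ell)$,
$$\DD_{\frg,\vl,\ell}\ne0\iff 0<\rk\VV_{\frg,\vl,\ell}<\dim A_{\frg,\vl}.$$
\item For every regular $(\vl,\ell)$, the following are equivalent:
\begin{enumerate}
\item $\DD_{\frg,N\vl,N\ell}\ne0$ for some $N>0$;
\item $(N\vl,N\ell)$ satisfies \eqref{naive} for some $N>0$;
\item $\ell^-(\vl)\le\ell<\ell^+(\vl)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The data may lie on, or near, any of the faces given by classical or quantum Horn inequalities. Three regular weights would not be enough. For $\sL_3$, the weights $(2N\theta,2N\theta,2N\theta,0)$ at level $5N$ have rank $N+1$ and coinvariants of dimension $2N+1$, but the bundle is pulled back from $\Mb_{0,3}$.

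\subsection{Necessary and sufficient conditions for arbitrary weights}
Put
$$\Sigma=\{v:\rk\VV_v>\rk\VV_{v-\tau}\},\qquad \mn=\{v:\DD_v\ne0\}.$$

\begin{theorem}\label{general}
Fix $\frg$ and $n\ge4$.
\begin{enumerate}
\item $\Sigma$ is a finitely generated semigroup, and $\mn$ is an ideal in it. Hence there are finitely many $u_1,\dots,u_q$ such that for all $v$,
$$\DD_v\ne0\iff\rk\VV_{v-u_a}>\rk\VV_{v-u_a-\tau}\ \text{ for some }a.$$
\item There are an integer $N_0>0$ and finitely many integral linear forms $\psi_b$ such that for all $v=(\vl,\ell)$ the following are equivalent:
\begin{enumerate}
\item $\DD_{Nv}\ne0$ for some $N>0$;
\item $\DD_{N_0v}\ne0$;
\item $\ell^-(\vl)\le\ell<\ell^+(\vl)$, and $\psi_b(v)>0$ for all $b$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, if $\DD_u$ and $\DD_v$ are nonzero, then so is $\DD_{u+v}$. This needs no hypothesis on ranks (compare \cite[Proposition 1.2]{BGM}). In every type other than A there are cases where one cannot take $N_0=1$ (Corollary \ref{nosat}).

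We do not compute $c$, $N_0$, or the lists $u_a$ and $\psi_b$. By Theorem \ref{regular} the conditions $\psi_b>0$ matter only on the walls of the alcove, and it remains open to list them there.

\subsection{The theta level and the mean level}
The next result involves no constants and no regularity. Let $\frg^\natural$ be the centralizer of $\{e,H,f\}$, and let $M(\lambda)\subseteq V_\lambda$ be the top eigenspace of $H$, which is an irreducible $\frg^\natural$-module. Let $\mathbf j$ be the operator on $V_\lambda$ acting by $j$ on each $(j+1)$-dimensional irreducible submodule for $\langle e,H,f\rangle$. Put $\bar\jmath(\lambda)=\operatorname{tr}\mathbf j/\dim V_\lambda$.

\begin{theorem}\label{explicit}
Let $\vl$ be weights for $\frg$ at level $\ell$, and put $m_j=\lambda_j(H)$.
\begin{enumerate}
\item Suppose that $\ell$ is the theta level, that is, $\sum m_j=2\ell+2$. Then
$$\DD_{\frg,\vl,\ell}=a\cdot\DD_{\sL_2,\vec m,\ell},\qquad a=\dim\big(\otimes_jM(\lambda_j)\big)^{\frg^\natural}.$$
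This is nonzero if and only if $a\ne0$ and at least four weights are nonzero.
\item If $\ell<\frac12\sum_j\bar\jmath(\lambda_j)$, then $\DD_{\frg,\vl,\ell}\ne0\iff\rk\VV_{\frg,\vl,\ell}>0$.
\end{enumerate}
\end{theorem}

Part (1) covers every triple treated in \cite[Theorem 1.6]{BGM}. For weights of $\sL_{r+1}$ which are multiples of $\omega_1$ one has $\bar\jmath(k\omega_1)=2k/(r+1)$. In that case part (2) applies up to and including the critical level, and so is sharp.

\subsection{A note on our methods}
We view conformal blocks as a multiplicative filtration of the ring of classical invariants, as in \cite{Manon,BGMA,MY}. Our use of the part common to all fibers comes from \cite[Section 3.1]{BGM}. Finite generation of the algebra of conformal blocks (see \cite{MY,ZZ} for classical types) is not needed. Theorem \ref{regular} combines the Mehta--Seshadri correspondence \cite{TW} with a form of Mori's bend and break for rational curves in $G/P$. The facts we quote about parabolic bundles are stated in the Appendix.

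\section{The filtration by level}

\subsection{The level of an invariant}
Write $W=\otimes_iV_{\lambda_i}$, so that $A_{\vl}^*=(W^*)^\frg$. The sum of the spaces $W^*$ over all $\vl$ is the Cox ring $R$ of $(G/B)^n$. It is a domain, and $R^G=\oplus A^*_{\vl}$ is finitely generated. The action of $e$ on the $i$th factor is a locally nilpotent derivation $e_i$ of $R$.

For $z\in\mathbb C^n$ put $T_z=\sum z_ie_i$. Unless stated otherwise, the $z_i$ are distinct. For $0\ne s\in A^*_{\vl}$ define
$$\ell_z(s)=\max\{k:T_z^ks\ne0\},\qquad \lgen(s)=\max_z\ell_z(s).$$
If $J^k$ denotes the span of the monomials of degree $k$ in the $e_i$, then $\lgen(s)$ is the largest $k$ with $s(J^kW)\ne0$. Since $\ell_z(s)$ is the degree in $t$ of $\exp(tT_z)s$,
\begin{equation}\label{add}
\ell_z(ss')=\ell_z(s)+\ell_z(s').
\end{equation}
We also have
\begin{equation}\label{lower}
\ell_z(s)\ge\lambda_j(H)\quad\text{for all }j.
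\end{equation}
Indeed, $\sum e_i$ kills $s$, so we may assume $z_j=0$. Then $s$ embeds $V_{\lambda_j}$ in $\otimes_{i\ne j}V_{\lambda_i}^*$, on which $T_z,H,\sum_{i\neq j} z_i^{-1}f_i$ form an $\sL_2$-triple. Hence $T_z^{\lambda_j(H)}$ does not kill the image of the lowest weight vector.

For $v=(\vl,\ell)$ let $F_v(z)\subseteq A^*_{\vl}$ consist of $0$ and the $s$ with $\ell_z(s)\le\ell$. By \cite[Proposition 4.1]{Beau} and \cite{FSV}, together with \eqref{lower}, this is the fiber of $\VV_v^*$ at $(\mathbb P^1,z)$. Thus $\DD_v=0$ exactly when $F_v(z)$ is independent of $z$. Moreover, for each $z$, the set $\Sigma$ consists of the pairs $(\vl,\ell_z(s))$ with $0\ne s\in A^*_{\vl}$. So $\Sigma$ is a semigroup by \eqref{add}.

\subsection{An infinitesimal criterion}

\begin{proposition}\label{ideal}
$\DD_v\ne0$ if and only if $e_iT_z^\ell s\ne0$ for some $z$, $i$ and $s\in F_v(z)$. Moreover,
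$$\mn\subseteq\Sigma,\qquad\mn+\tau\subseteq\Sigma,\qquad\mn+\Sigma\subseteq\mn.$$
\end{proposition}

\begin{proof}
Let $s(z)$ be a local section of $F_v$. Differentiating $T_z^{\ell+1}s=0$ in $z_i$ gives
$$T_z^{\ell+1}\partial_is=-(\ell+1)e_iT_z^\ell s.$$
The subbundle $F_v$ is constant if and only if it is preserved by all $\partial_i$. This proves the criterion. If the right side is nonzero, then $\ell_z(s)=\ell$ and $\ell_z(\partial_is)=\ell+1$, which gives the first two inclusions.

For the third, let $\ell_z(s')=\ell'$. Then $T_z^{\ell+\ell'}(ss')$ is a nonzero multiple of $(T_z^\ell s)(T_z^{\ell'}s')$. The degree with respect to $e_i$ is additive, as in \eqref{add}. So if $e_i$ does not kill the first factor, it does not kill the product.
\end{proof}

\subsection{The cone of $\Sigma$}\label{cone}
Here we allow any $n\ge3$. Let $\mc$ be the real cone spanned by the $v$ with $\VV_v\ne0$. It is rational polyhedral by (A2) of the Appendix. A rational point $(\vl,\ell)$ lies in $\mc$ if and only if some $s\in A^*_{N\vl}$ has $\ell_z(s)\le N\ell$.

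Choose generators $s_a\in A^*_{\vl_a}$ of $R^G$, and let $\mc'$ be the cone spanned by $-\tau$ and the points $(\vl_a,\ell_z(s_a))$. The maximum of $\ell_z$ on $A^*_{N\vl}$ is attained at a monomial in the $s_a$. So a rational point $(\vl,\ell)$ lies in $\mc'$ if and only if some $s\in A^*_{N\vl}$ has $\ell_z(s)\ge N\ell$.

If a rational point lies in both cones, a product of suitable powers of the two invariants shows that a multiple of it lies in $\Sigma$. Hence the cone spanned by $\Sigma$ is the pointed rational polyhedral cone
$$\mc_\Sigma=\mc\cap\mc'=\{(\vl,\ell):\ \ell^-(\vl)\le\ell\le\ell^+(\vl)\}.$$
The functions $\ell^-$ and $\ell^+$ describe the lower boundary of $\mc$ and the upper boundary of $\mc'$. They are therefore piecewise linear, and respectively convex and concave.

Let $\mf(v)$ denote the smallest face of $\mc_\Sigma$ containing $v$.

\begin{lemma}\label{divide}
If $v\in\Sigma$ and $u\in\Sigma\cap\mf(v)$, then $Nv-u\in\Sigma\cap\mf(v)$ for some $N>0$.
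\end{lemma}

\begin{proof}
For large $M$ we have $Mv-u\in\mf(v)$, so $k(Mv-u)\in\Sigma$ for some $k>0$. Add $(k-1)u$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Choose finitely many $\gamma_a\in\Sigma$ spanning $\mc_\Sigma$. By Gordan's lemma, the semigroup ring of all lattice points of $\mc_\Sigma$ is a finite module over the Noetherian ring generated by the $\gamma_a$. So is its submodule $\mathbb C[\Sigma]$. Thus $\Sigma$ is finitely generated. By Proposition \ref{ideal}, $\mn$ is an ideal, so $\mn=\bigcup_{a=1}^q(u_a+\Sigma)$. This is (1).

For (2), take one form $\psi_b$ for each face disjoint from $\mn$, nonnegative on $\mc_\Sigma$ and vanishing exactly on that face. Then (a) implies (c), and (c) implies that $\mf(v)$ meets $\mn$. In each face meeting $\mn$ fix one point of $\mn$, and let $u$ be the point chosen in $\mf(v)$. Subtract from $v$ the largest multiple $tu$ for which the difference stays in the cone. Then $t>0$, and $v-tu$ lies in a face whose linear span does not contain $u$. By Carath\'eodory's theorem, $v=tu+\sum t_a\gamma_a$ with $t_a\ge0$, where the vectors which occur are linearly independent. By Cramer's rule the coefficients have a common denominator $N_0$ independent of $v$. Hence $N_0v\in u+\Sigma\subseteq\mn$, which is (b). \qed

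\section{Two inequalities for the generic level}

\subsection{Contraction of invariants}
Let $[n]=I\sqcup I^c$, and take nonzero invariants $s_1\in A^*_{(\vl_I,\mu^*)}$ and $s_2\in A^*_{(\mu,\vl_{I^c})}$. We view them as equivariant maps $W_I\to V_\mu$ and $W_{I^c}\to V_\mu^*$. Pairing their values gives $s_1\circ s_2\in A^*_{\vl}$.

By factorization \cite{TUY,Fakh}, the fiber of $\VV_v^*$ at a curve with two components is spanned by the contractions of level $\ell$ conformal blocks of the components.

\begin{lemma}\label{glue}
Put $\ell_i=\lgen(s_i)$. Then
$$\lgen(s_1\circ s_2)\ \ge\ \ell_1+\ell_2-\mu(H)\ \ge\ \max(\ell_1,\ell_2).$$
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{lower}. Put $m=\mu(H)$. By invariance, the action of $e$ at the attaching point can be expressed through the other $e_i$. Hence $s_1(J^{\ell_1}W_I)$ and $s_2(J^{\ell_2}W_{I^c})$ are nonzero. Both are stable under the parabolic subalgebra normalizing $\mathbb Ce$. They therefore contain the highest weight vectors, and with them the top $H$-eigenspaces, of $V_\mu$ and $V^*_\mu$.

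Since $fJ^kW_I\subseteq J^{k-1}W_I$, the space $s_1(J^{\ell_1-m}W_I)$ contains $f^mM(\mu)$. This is the bottom eigenspace of $V_\mu$, and it pairs perfectly with the top eigenspace of $V_\mu^*$. So $s_1\circ s_2$ is nonzero on $J^{\ell_1+\ell_2-m}W$.
\end{proof}

\subsection{Rational curves in $G/P$}
Let $P$ be a standard maximal parabolic subgroup with fundamental weight $\omega_P$. A point $y=gP$ filters each representation $V$ by
$$V^{\ge c}(y)=g\cdot\bigoplus_{(\chi,\omega_P)\ge c}V_\chi.$$

\begin{lemma}\label{weight}
Let $\sigma:C\to G/P$ be a map of degree $d$ from a nodal curve of genus zero with marked points $x_1,\dots,x_n$. Let $w_j\in V_{\lambda_j}^{\ge c_j}(\sigma(x_j))$, and let $s\in A^*_{\vl}$ satisfy $s(w_1\otimes\dots\otimes w_n)\ne0$.
\begin{enumerate}
\item We have $\sum c_j\le d\,\lgen(s)$.
\item Suppose that a node divides $C$ into curves of degrees $d_1$ and $d_2$ carrying $I$ and $I^c$, and that $s=s_1\circ s_2$. Then $\sum c_j\le d_1\lgen(s_1)+d_2\lgen(s_2)$.
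\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the usual Hilbert--Mumford computation (cf. \cite{BK}). If $d=0$ it follows from torus invariance. Otherwise we stabilize $\sigma$ and smooth it \cite{FP}, deforming the $w_j$ with it. So we may take $C=\mathbb P^1$.

Put $\ell=\lgen(s)$. By (A1), $s\vartheta^\ell$ extends over $\operatorname{Bun}_G$. View $\sigma$ as a reduction of the trivial bundle to $P$, and choose $m>0$ so that $\chi=m\omega_P$ is a cocharacter. Conjugation by $\chi(t)$ gives an equivariant family of bundles over $\mathbb A^1$, trivial for $t\ne0$, whose fiber at $0$ is the associated Levi bundle. That fiber is induced by a cocharacter $\delta$ with $|\omega_P(\delta)|=d$.

In this family $w_j$ has order at least $mc_j$ at $t=0$. The order of $\vartheta$ is the absolute value of the weight of $\chi$ on the fiber of $\mathcal L$, which is
$$\frac1{2h^\vee}\Big|\sum_{\alpha}\alpha(\chi)\alpha(\delta)\Big|=|(\chi,\delta)|=md,$$
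the sum being over all roots. Evaluating $s\vartheta^\ell$ on $\otimes w_j$ gives $m\sum c_j\le m\ell d$.

(2) Expand the contraction in a basis of $V_\mu$ adapted to the filtration at the image of the node. Some term is nonzero, and its basis vector and dual basis vector have opposite weights. Apply (1) to both factors and add.
\end{proof}

\section{Nonvanishing for regular weights: Proof of Theorem \ref{regular}}

The main point is to understand the top and bottom faces of $\mc_\Sigma$.

\begin{proposition}\label{key}
Let $v=(\vl,\ell)\in\Sigma$ be regular.
\begin{enumerate}
\item If $\ell=\ell^-(\vl)$, there is $u\in\Sigma\cap\mf(v)$ with $u\in\mn$.
\item If $\ell=\ell^+(\vl)$, there is $u\in\Sigma\cap\mf(v)$ with $u-\tau\in\mn$.
\end{enumerate}
\end{proposition}

\subsection{Preliminary lemmas}
Tight reductions and solutions are defined in the Appendix. We call a solution $(a_1,\dots,a_n)$ {\em unbalanced} if some $\eta\in i\mathfrak k$ commutes with all $a_j$ and satisfies $(\eta,\sum a_j)\ne0$.

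\begin{lemma}\label{unbal}
Let $v$ be a real point with $\lambda_j(H)<\ell$ for all $j$. If $v$ has an unbalanced solution, then $v\in\mc_\Sigma$.
\end{lemma}

\begin{proof}
By (A4) there is a $v$-semistable parabolic bundle $\mathcal E$ with a Levi reduction of nonzero degree. Levi reductions of the trivial bundle are constant, so the underlying bundle of $\mathcal E$ is nontrivial and $\vartheta$ vanishes there.

Only finitely many of the inequalities expressing semistability of $\mathcal E$ are relevant on the alcove, and they are rational. So $v$ is a limit of rational points $v'$ for which $\mathcal E$ is semistable. By (A3), some element of some $F_{Nv'}(z)$ gives a section which is nonzero at $\mathcal E$. This section is not divisible by $\vartheta$, so $Nv'\in\Sigma$. As $\mc_\Sigma$ is closed, it contains $v$.
\end{proof}

\begin{lemma}\label{extreme}
Let $v\in\Sigma$ be regular with $\ell\in\{\ell^-(\vl),\ell^+(\vl)\}$, and let $s\in A^*_{N\vl}$ have $\ell_z(s)=N\ell$.
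\begin{enumerate}
\item There is $p\in(G/B)^n$ with $s(p)\ne0$ at which $F_{Mv-\tau}(z)$ vanishes for all $M>0$.
\item For any such $p$, the trivial bundle with flags $p$ at the points $z$ has a tight reduction of positive degree.
\item The point $v$ has an unbalanced solution.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $\oplus_MF_{Mv-\tau}(z)$ is a prime ideal of $\oplus_MA^*_{M\vl}$: it is zero if $\ell=\ell^-$, and we use \eqref{add} if $\ell=\ell^+$. It does not contain $s$. Part (1) now follows from the Nullstellensatz and the surjectivity of affine quotients by $G$.

By (A3), the bundle in (2) is semistable for $(\vl,\ell)$ and unstable for $(\vl,\ell')$ when $\ell'$ is rational and slightly smaller than $\ell$. A destabilizing reduction has $\ell'd<\sum c_j\le\ell d$. Thus $d>0$, and there are only finitely many possibilities for $(d,c_1,\dots,c_n)$. Letting $\ell'$ tend to $\ell$ proves (2).

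By (A4) this bundle degenerates to the bundle attached to a solution. That bundle is still unstable for each $\ell'$, so it too has a tight reduction of positive degree. This reduction is flat, which gives (3).
\end{proof}

\begin{lemma}\label{break}
Consider a family of pointed stable maps $\sigma$ of genus zero and degree $d>0$ to $G/P$, over a smooth projective curve, whose general domain is smooth. Suppose that $\sigma$ is constant along each of the sections $x_1,\dots,x_4$, and that their cross-ratio is not constant. Then some fiber has a node each side of which has positive degree and carries one of $x_1,\dots,x_4$.
\end{lemma}

\begin{proof}
Suppose not, and let $S$ be the minimal resolution of the total space. In a singular fiber, consider the smallest connected subcurve containing $x_1,\dots,x_4$. Assign to each of its components the total degree of that component and of the remaining trees attached to it. By assumption exactly one component receives a positive number. Contract all the other components of the fiber. This yields a map $\pi:S\to S'$ to a $\mathbb P^1$-bundle.

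Let $D=\sigma^*\mathcal O(1)$ and $D'=\pi_*D$, and write $D=\pi^*D'+E$ with $E$ exceptional. Then $D'^2\ge D^2\ge0$. On a contracted tree which meets one of $x_1,\dots,x_4$, the class $D$ has degree zero on every component, so $E$ has no component in that tree. Hence the sections $x_j'=\pi(x_j)$ satisfy $D'\cdot x_j'=0$ for $j\le4$.

Since $D'$ has degree $d>0$ on the fibers, these four sections are numerically equivalent, and $D'^2=-d^2(x_1')^2$. So $x_i'\cdot x_j'\le0$, and the sections are disjoint. Their cross-ratio is then a morphism from a projective curve to $\mathbb P^1\setminus\{0,1,\infty\}$. It is therefore constant, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Put $\mf=\mf(v)$. By convexity, the equality $\ell=\ell^-$ or $\ell=\ell^+$ holds on all of $\mf$. For $u\in\Sigma\cap\mf$ we thus have $F_{u-\tau}=0$ in the first case, and $F_u$ is the whole space of invariants in the second. So if either assertion fails, then
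\begin{equation}\label{const}
F_u(z)\text{ and }F_{u-\tau}(z)\text{ are independent of }z,\text{ for all }u\in\Sigma\cap\mf.
\end{equation}
We assume this and derive a contradiction. Choose four indices with regular weights. Call $I\subset[n]$ {\em separating} if both $I$ and $I^c$ contain one of them.

\subsubsection{Step I: Attaching weights off the affine wall}
We claim that for each separating $I$ there are a point $u_I=(\vl',\ell')\in\Sigma\cap\mf$ and a contraction $s^I=s_1\circ s_2\in A^*_{\vl'}$ along $I$ such that
\begin{equation}\label{claim}
\begin{gathered}
\ell_z(s^I)=\ell'\text{ for all }z,\\
\lgen(s_1),\lgen(s_2)\le\ell',\text{ with at least one inequality strict.}
\end{gathered}
\end{equation}
If $I=\{j\}$, take $u_I=v$, any $s_2$ of level exactly $\ell$, and for $s_1$ the identity of $V_{\lambda_j}$, whose level is $\lambda_j(H)<\ell$. The case $|I^c|=1$ is symmetric. Otherwise we renumber, for this step only, so that $I=\{1,\dots,k\}$ and $\lambda_1,\lambda_n$ are regular.

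By Lemma \ref{extreme} there is an unbalanced solution $(a_j)$, with $\eta$ as in the definition. Put $g_j=\ee(a_j)$, and let $Z$ be the centralizer of $\eta$ in $K$. The elements $g_1$ and $g_n$ are regular, and the maximal tori $T_1$ and $T_n$ containing them lie in $Z$. Consider the following deformations of $(g_j)$, for small $y\in i\operatorname{Lie}Z$.
\begin{enumerate}
\item[(i)] Replace $g_1,g_n$ by $\ee(y)g_1,\ g_n\ee(-y)$.
\item[(ii)] For $1<j<n$ and $h=g_2\cdots g_j$, conjugate $g_2,\dots,g_j$ by $\ee(y)$, and replace $g_1$ by $g_1h\,\ee(y)h^{-1}\ee(-y)$.
\end{enumerate}
Both preserve the relation $g_1\cdots g_n=1$. They give unbalanced solutions for nearby real points, in which only $\lambda_1$ and $\lambda_n$ have changed. These points lie in $\mc_\Sigma$ by Lemma \ref{unbal}.

Let $\varphi$ be a linear form which is nonnegative on $\mc_\Sigma$ and cuts out $\mf$. Along the deformations it is a constant plus smooth class functions of $g_1$ and $g_n$, with gradients $\eta_1\in i\operatorname{Lie}T_1$ and $\eta_n\in i\operatorname{Lie}T_n$. It has a minimum at $y=0$. Differentiating gives
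$$(\eta_1-\eta_n,y)=0,\qquad(\eta_1,\operatorname{Ad}(h)y-y)=0$$
for all $y\in i\operatorname{Lie}Z$. Hence $\eta_1=\eta_n$, and this element commutes with every $g_j$.

Let $L$ be the centralizer in $K$ of the commuting elements $\eta$ and $\eta_1$. It is connected, has full rank, and contains every $g_j$. Along (i) with $y\in i\operatorname{Lie}L$, both gradients remain $L$-conjugate to $\eta_1$, and hence equal to it. So $\varphi$ remains zero. Take $y$ small and general in the direction of a maximal torus of $L$ containing $g_1\cdots g_k$. We obtain an unbalanced solution $(a_j')$ for a real point $(\vl',\ell')\in\mf$, in which $\ee(a'_1)\cdots\ee(a'_k)$ is regular. Write this product as $\ee(a)$, where $a$ is conjugate to $\mu/\ell'$ with $\mu$ dominant and $\mu(H)<\ell'$. Then $a$ commutes with $\eta$.

Now $(a_1',\dots,a_k',-a)$ and $(a,a'_{k+1},\dots,a'_n)$ are solutions for $(\vl'_I,\mu^*,\ell')$ and $(\mu,\vl'_{I^c},\ell')$, and at least one of them is unbalanced. So both points lie in their cones $\mc$, and one of them lies in its cone $\mc_\Sigma$. These conditions, together with $(\vl',\ell')\in\mf$ and $\mu(H)<\ell'$, form a finite system of rational linear inequalities. We may therefore take $(\vl',\mu,\ell')$ to be rational.

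After scaling, $u_I=(\vl',\ell')\in\Sigma$, and there are nonzero level $\ell'$ conformal blocks $s_1$ and $s_2$ for the two points, one of them of level exactly $\ell'$. By factorization and \eqref{const}, $s^I=s_1\circ s_2$ has $\lgen(s^I)\le\ell'$. By Lemma \ref{glue} equality holds, both $\lgen(s_i)$ are at most $\ell'$, and their sum is at most $\ell'+\mu(H)<2\ell'$. Since $F_{u_I-\tau}$ is constant, $\ell_z(s^I)=\ell'$ for every $z$. This proves \eqref{claim}.

\subsubsection{Step II: Curves through four fixed points}
From now on the chosen regular weights are $\lambda_1,\dots,\lambda_4$. By Lemma \ref{divide}, $Nv-\sum_Iu_I\in\Sigma\cap\mf$ for some $N$. Let $s'$ be an invariant with exactly this weight and level, and put
$$s=s'\prod_{I\text{ separating}}s^I.$$
By \eqref{const} the level of each factor is independent of $z$, and $\ell_z(s)=N\ell$. Choose $p=(p_1,\dots,p_n)$ as in Lemma \ref{extreme}(1). By \eqref{const} the same $p$ serves for all $z$. So for every $z$ there is a tight map $\sigma_z:\mathbb P^1\to G/P$ of positive degree, where $P$ may depend on $z$.

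Let $w_j\in V_{N\lambda_j}$ span the highest weight line for the Borel subalgebra $p_j$. Define $X_j\in\frg$, independently of $z$, by
$$(X_j,\xi)=\frac{s(w_1\otimes\dots\otimes\xi w_j\otimes\dots\otimes w_n)}{s(w_1\otimes\dots\otimes w_n)},\qquad\xi\in\frg.$$
On that Borel subalgebra this functional is the character $N\lambda_j$. So for $j\le4$, the element $X_j$ is regular semisimple.

If $\xi$ lies in the nilradical of the parabolic subalgebra $\sigma_z(z_j)$, then $\xi$ strictly raises the filtration at that point. Since $\sigma_z$ is tight, Lemma \ref{weight}(1) forces $(X_j,\xi)=0$. Therefore $X_j$ lies in the parabolic subalgebra $\sigma_z(z_j)$. A regular semisimple element lies in only finitely many parabolic subalgebras. Hence, as $z$ varies, the points $\sigma_z(z_1),\dots,\sigma_z(z_4)$ take only finitely many values.

\subsubsection{Step III: Breaking the curves}
There are also only finitely many possibilities for $P$, the relative positions $\pi_j$, and the degree $d$ of a tight map. The cross-ratio of $z_1,\dots,z_4$ takes infinitely many values. So there is an irreducible curve of tight pointed maps along which these data and the four points are constant, while the cross-ratio varies. After a base change we complete it to a family of stable maps \cite{FP}.

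By Lemma \ref{break}, some member $\sigma$ has a node whose sides have degrees $d_1,d_2>0$ and carry $I$ and $I^c$, with $I$ separating. Write $u_I=(\vl',\ell')$ and $c_j'=(\pi_j\lambda'_j,\omega_P)$.

Every factor of $s$ is nonzero at $p$, and so satisfies the inequality of Lemma \ref{weight}(1) for a general member of the family. These inequalities add up to an equality, since that member is tight. Hence $\sum c_j'=\ell'd$. The condition that the highest weight line of $p_j$ lie in $V_{\lambda'_j}^{\ge c'_j}(\sigma(x_j))$ is closed, so it holds for the special member $\sigma$ as well. Lemma \ref{weight}(2) and \eqref{claim} now give
$$\ell'd=\sum c_j'\le d_1\lgen(s_1)+d_2\lgen(s_2)<\ell'd.$$
This contradiction proves the proposition. \qed

\subsection{Proof of Theorem \ref{regular}(2)}
It is clear that (a) implies (b) and that (b) implies (c). Assume (c), and scale so that $v=(\vl,\ell)\in\Sigma$. By Lemma \ref{divide} and Proposition \ref{ideal}, it is enough to show that $\mf(v)$ meets $\mn$. If $\ell=\ell^-(\vl)$, this is Proposition \ref{key}(1).

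Otherwise $\mf(v)$ contains the cone over $\{\vl\}\times[\ell^-,\ell^+]$. Let $v^+\in\Sigma$ be a multiple of $(\vl,\ell^+)$, and take $u$ as in Proposition \ref{key}(2) for $v^+$. For a suitable $N$,
$$Nv^+-\tau=(Nv^+-u)+(u-\tau)\in\mn,$$
and this point lies in that cone. \qed

\subsection{Proof of Theorem \ref{regular}(1)}

\begin{lemma}\label{deep}
There is $c_0$ with the following property. If $v\in\Sigma$ is $c_0$-regular and $v+b\tau\in\Sigma$ for some $b>0$, then $v\in\mn$.
\end{lemma}

\begin{proof}
Suppose that $(v_k,b_k)$ are counterexamples, where $v_k$ is $k$-regular, always at the same four indices. Write $v_k$ in terms of generators of $\Sigma$. Pass to a subsequence in which each multiplicity is constant or tends to infinity. Let $\gamma$ be the sum of the generators of the second kind, and put $\mf=\mf(\gamma)$. Then:
\begin{itemize}
\item a linear form which is nonnegative on $\mc_\Sigma$ vanishes on $\mf$ if and only if it is bounded on the $v_k$; in particular $\gamma$ is regular;
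\item for each $u\in\Sigma\cap\mf$ we have $v_k-u\in\Sigma$ for large $k$, by Lemma \ref{divide}.
\end{itemize}
Since $v_k\notin\mn$, the second property shows that $\mf$ is disjoint from $\mn$. By Theorem \ref{regular}(2), $\gamma$ must lie at its upper level. So some form $\varphi$, nonnegative on $\mc_\Sigma$, has $\varphi(\gamma)=0>\varphi(\tau)$. As $\varphi(v_k+b_k\tau)\ge0$, the $b_k$ are bounded, and we may assume $b_k=b$.

Apply the same extraction to the sequence $v_k+b\tau$. By the first property it yields the same face $\mf$. Take $u\in\Sigma\cap\mf$ with $u-\tau\in\mn$, using Proposition \ref{key}(2). For large $k$,
$$v_k=(v_k+b\tau-bu)+b(u-\tau)\in\Sigma+\mn\subseteq\mn,$$
a contradiction.
\end{proof}

We next note that there is a constant $c_1$ such that, for every $\vl$, consecutive elements of $\{m:(\vl,m)\in\Sigma\}$ differ by at most $c_1$. Indeed, by Gordan's lemma the pairs $(u,u')\in\Sigma^2$ with $u-u'\in\mathbb Z\tau$ form a finitely generated semigroup. Write a given pair as a sum of generators, and exchange their two entries one generator at a time. This joins $u$ to $u'$ within $\Sigma$ by steps which are bounded multiples of $\tau$.

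Put $c=c_0+c_1$, and let $(\vl,\ell)$ be $c$-regular and satisfy \eqref{naive}. Let $m\le\ell$ be maximal with $(\vl,m)\in\Sigma$. The next such level exists and exceeds $\ell$, so $m>\ell-c_1$. By Lemma \ref{deep}, $(\vl,m)\in\mn$. Then $(\vl,m+1)\in\Sigma$ by Proposition \ref{ideal}, and hence $m=\ell$. \qed

\section{The theta level and the mean level: Proof of Theorem \ref{explicit}}

\subsection{The theta level}
By the Kac--Walton formula \cite{Beau,Tel}, $\rk\VV_v$ is the alternating sum of the multiplicities of the modules $V_{w\cdot0}$ in $W$. Here $w$ runs over the elements of the affine Weyl group, in its shifted action at level $\ell$, for which $w\cdot0$ is dominant.

We have $s_0\cdot0=(\ell+1)\theta$. Any longer $w$ begins with $s_0s_\alpha$, for a simple root $\alpha$ with $\alpha(H)>0$, and $(s_0s_\alpha\cdot0)(H)=2\ell+2+\alpha(H)$. Each further letter of a reduced word adds a positive multiple of a positive root. The largest eigenvalue of $H$ on $W$ is $2\ell+2$, so these terms vanish. The highest weight vectors of weight $(\ell+1)\theta$ in $W$ are the $\frg^\natural$-invariants of $\otimes M(\lambda_j)$. Hence the bundle
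$$\mathcal Q=(A^*_{\vl}\otimes\mathcal O)/\VV_v^*$$
has rank $a$. In the same way, the corresponding bundle $\mathcal Q'$ for $(\sL_2,\vec m,\ell)$ has rank one.

Put $U=(\otimes M(\lambda_j)^*)^{\frg^\natural}$. Restriction to the summand $\otimes_j(V_{m_j}\otimes M(\lambda_j))$ of $W$ gives a map $r:A^*_{\vl}\to A^*_{\sL_2,\vec m}\otimes U$. No other summand contains the $H$-weight $2\ell+2$. So for every $z\in\mathbb C^n$, with distinct coordinates or not,
$$T_z^{\ell+1}s=0\iff T_z^{\ell+1}r(s)=0.$$
At a smooth curve, the fiber of $\VV_v^*$ is defined by one such equation. At a curve with two components it is, by factorization, defined by two: those for the points $z$ obtained by collapsing either component. The same holds for $\sL_2$. Thus $r$ induces a map $\mathcal Q\to\mathcal Q'\otimes U$ which is injective on fibers outside codimension two. The ranks agree, and taking first Chern classes gives the identity in (1).

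By \cite[Corollary 3.6]{BGM}, the $\sL_2$ divisor is nonzero if and only if its bundle is, that is, if and only if $\dim A_{\sL_2,\vec m}\ge2$. This fails if at most three $m_j$ are nonzero. Otherwise, subtract $1$ from the four largest $m_j$. The resulting weights have sum $2\ell-2$ and are at most $\ell-1$, so they have a nonzero invariant. Multiplying it by the two-dimensional space of invariants for $(1,1,1,1)$ finishes the proof of (1). \qed

\subsection{The mean level}
Suppose that $\VV_v\ne0$ and $\DD_v=0$. Then there is $s\ne0$ with $\lgen(s)\le\ell$. Decompose each $V_{\lambda_i}$ under $\langle e,H,f\rangle$. As in \cite[Corollary 3.6]{BGM}, the zero weight space of a summand $\otimes V_{j_i}$ of $W$ lies in $J^{\sum j_i/2}W$. So $s$ vanishes on all summands with $\sum j_i>2\ell$. For the product of $K$-invariant Hermitian forms, this gives
$$\sum_i\langle\mathbf j_is,s\rangle\le2\ell\,\langle s,s\rangle.$$
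The partial trace of the projection onto $\mathbb Cs$, over all factors but the $i$th, commutes with $K$. It is therefore scalar, and $\langle\mathbf j_is,s\rangle=\bar\jmath(\lambda_i)\langle s,s\rangle$. Thus $\sum\bar\jmath(\lambda_i)\le2\ell$, which proves (2). \qed

\subsection{An application: scaling is needed outside type A}

\begin{corollary}\label{nosat}
If $\frg$ is not of type A, there is $v$, with $n=5$, such that $\VV_v\ne0$, $\DD_v=0$ and $\DD_{2v}\ne0$.
\end{corollary}

\begin{proof}
Here $\frg^\natural$ is semisimple, and exactly one simple root $\alpha$ is not orthogonal to $\theta$. It has $\alpha(H)=1$ and coefficient $2$ in $\theta$. Let $\rho$ be the half sum of the positive roots, and take
$$\vl=(\rho,\rho,(2\rho-\alpha)^*,k\rho,k\rho),\qquad\ell=(k+2)\rho(H)-1.$$
Then $\sum\lambda_j(H)=2\ell+1$, so $T_z^{\ell+1}$ kills $A^*_{\vl}$ and $\DD_v=0$. Also $A_{\vl}\ne0$, because $V_{2\rho-\alpha}\subset V_\rho\otimes V_\rho$.

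The point $2v$ is at the theta level. Over $\frg^\natural$ we have $M(\lambda^*)\cong M(\lambda)^*$. The weights of $M(2\rho)^{\otimes2}\otimes M(4\rho-2\alpha)^*$ lie in the root lattice of $\frg^\natural$, since $2\alpha-\theta$ does. So this module has a nonzero vector of weight zero, and its tensor product with $\operatorname{End}M(2k\rho)$ has invariants for large $k$. Now apply Theorem \ref{explicit}(1).
\end{proof}

\section{Appendix: Parabolic bundles}

A parabolic bundle is a $G$-bundle on $\mathbb P^1$ with a Borel reduction $p_j$ of its fiber at each $z_j$. A reduction $\sigma$ to a maximal parabolic $P$ has a degree $d$. The relative position of $\sigma(z_j)$ and $p_j$ is represented by an element $\pi_j$ of the Weyl group, and we put $c_j=(\pi_j\lambda_j,\omega_P)$. The conventions are fixed by the trivial bundle. There $d$ is the degree of the map $\sigma:\mathbb P^1\to G/P$, and $c_j$ is the largest $c$ for which the highest weight line of $p_j$ lies in $V_{\lambda_j}^{\ge c}(\sigma(z_j))$. The bundle is {\em $v$-semistable} if $\sum c_j\le\ell d$ for all $P$ and $\sigma$. A reduction is {\em tight} if equality holds.

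For $a\in i\mathfrak k$, where $\mathfrak k=\operatorname{Lie}K$, put $\ee(a)=\exp(2\pi ia)$. Let $v=(\vl,\ell)$ be a real point with $\ell>0$ and all $\lambda_j/\ell$ in the fundamental alcove. A {\em solution} for $v$ is a tuple $(a_j)$, with $a_j$ conjugate under $K$ to $\lambda_j/\ell$, such that $\ee(a_1)\cdots\ee(a_n)=1$.

We use the following known results. In (A3) and (A4) we assume $\lambda_j(H)<\ell$ for all $j$, so that $a_j$ and $\ee(a_j)$ have the same centralizer.

\begin{enumerate}
\item[(A1)] \cite{LS} Let $\mathcal L$ be the positive generator of $\operatorname{Pic}\operatorname{Bun}_G(\mathbb P^1)$. Its power $\mathcal L^{2h^\vee}$, with $h^\vee$ the dual Coxeter number, is the determinant of cohomology of the adjoint bundle. Up to scalars $\mathcal L$ has one section $\vartheta$, which vanishes exactly at the nontrivial bundles. Let $\mathcal L_v$ be the line bundle of level $\ell$ and weights $\vl$ on the stack of parabolic bundles. Its sections are the extensions of the sections $s\vartheta^\ell$, for $s\in F_v(z)$, from the locus of trivial bundles. Equivalently, they are the sections over $\operatorname{Bun}_G$ of $\mathcal L^\ell$ twisted by the evaluation bundles of the $V^*_{\lambda_j}$.

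\item[(A2)] \cite{TW,BK} The real points which have a solution form, together with the origin, a rational polyhedral cone. A rational point $v$ lies in it if and only if $\VV_{Nv}\ne0$ for some $N>0$.

\item[(A3)] \cite{TW,BK} For rational $v$, a parabolic bundle is $v$-semistable if and only if some section of some $\mathcal L_{Nv}$, $N>0$, is nonzero at it.

\item[(A4)] (The Mehta--Seshadri correspondence \cite{TW}.) The flat bundle given by a solution extends to a $v$-semistable parabolic bundle, whose tight reductions are the flat ones. Every $v$-semistable bundle degenerates to such a bundle. If $\eta\in i\mathfrak k$ commutes with all $a_j$, the extension reduces to the Levi subgroup $Z_G(\eta)$. By the residue theorem, the line bundle of a character $\chi$ of this subgroup has degree $\pm\chi(\sum a_j)$.
\end{enumerate}

\end{document}
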